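\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\aplimsup}{ap\,lim\,sup}

\title{Failure of the endpoint regularizing effect for scalar conservation laws in three and more space dimensions}
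\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace*{-1.2cm}

\begin{abstract}
This article concerns the regularity of entropy solutions at the exponent $\alpha$ conjectured by Lions, Perthame and Tadmor. In one dimension this exponent is attained: solutions belong to $BV^\alpha$. We prove that this fails in every dimension $d\ge3$, for the Burgers flux and for every smooth flux with the best possible exponent $\alpha=1/d$. We construct a solution which, on a whole time interval, lies neither in $BV^{1/d}$ nor in $B^{1/d}_{d,\infty}$, and which fails to be H\"older continuous of order $1/d$ at every point of a set of positive measure. It nevertheless satisfies the Ole\u{\i}nik type condition of Jabin. The construction is not planar. By repeated lamination it extracts from one rarefaction an unbounded amount of two-sided contact discontinuities. We also show that, for every $C^2$ flux in dimension $d\ge2$, a solution can fail to be approximately differentiable on a set of positive measure.
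\end{abstract}

\tableofcontents

\section{Introduction}
We study the Cauchy problem
\begin{equation}\label{eq}
\partial_tu+\dv_xF(u)=0,\qquad u(x,0)=u_0(x),\qquad x\in\R^d,\ t>0,
\end{equation}
where $F\in C^2(\R,\R^d)$ and $u_0\in L^\infty(\R^d)$. We write $a=F'$. A solution always means an entropy solution in the sense of Kru\v zkov \cite{Kr}.

If $d=1$ and the flux is uniformly convex, the solution is locally $BV$ at every positive time \cite{Lax,Ol}. This can fail when $F''$ has a zero \cite{Ch}, and Ghoshal and Jana \cite{GJ} showed that for $d\ge2$ it fails for every $C^2$ flux. What remains is a fractional gain, governed by the condition of Lions, Perthame and Tadmor \cite{LPT}: on an interval $I$ containing the range of $u$,
\begin{equation}\label{LPT}
\big|\{v\in I;\ |\tau+\xi\cdot a(v)|<\delta\}\big|\le C\delta^\alpha\quad\text{for all }\delta>0,\ \tau^2+|\xi|^2=1 .
\end{equation}
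They proved that $u\in W^{s,1}_{loc}$ for $s<\alpha/(\alpha+2)$, and conjectured the same for all $s<\alpha$. Better exponents were found in \cite{TT,GL}. Jabin \cite{Ja} reached every $s<\alpha$ for solutions satisfying the Ole\u{\i}nik type condition
\begin{equation}\label{Jabin}
t\,\dv_x a(u(\cdot,t))\ \text{ is locally bounded in the space of measures.}
\end{equation}
For smooth fluxes, no exponent above the best $\alpha$ in \eqref{LPT} is possible \cite{DW,Ju,CJ,GJ}. A proof of the conjecture was announced in \cite{Ann}, while the recent work \cite{CHJ} still refers to it as a conjecture. Nothing below depends on its status.

In one dimension the theory includes the exponent $\alpha$ itself. If $F$ is smooth and $F''$ has finitely many zeros, of order at most $k-1$, then $u(\cdot,t)\in BV^{1/k}_{loc}$ for all $t>0$. This was proved by Bourdarias, Gisclon and Junca \cite{BGJ} for convex fluxes and by Marconi \cite{Ma} in general. Hence $u(\cdot,t)$ lies in $B^{1/k}_{k,\infty}$ locally, and is H\"older continuous of order $1/k$ at almost every point. It is natural to expect these statements to be the sharp form of the conjecture in several dimensions too.

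We prove that all of them are false in dimension $d\ge3$, even under the condition \eqref{Jabin}. Thus the loss in $s<\alpha$, both in the conjecture and in Jabin's theorem, cannot be removed in the way it is removed in one dimension. Our results do not decide the conjecture for $s<\alpha$. They also leave open the endpoint question for $d=2$, and for the Besov spaces $B^{1/d}_{p,q}$ with $p<d\le q$.

The results are stated in section \ref{s:main} and compared with earlier examples in subsection \ref{s:comp}. Sections \ref{s:spaces} and \ref{s:Kr} collect the definitions and classical facts that we use. In section \ref{s:BV} we develop a packing procedure and apply it to $C^2$ fluxes. Section \ref{s:end} contains the lamination and the proof of the endpoint theorem.

\section{Main results}\label{s:main}
We make the following assumption at a single point $v_0$:
\begin{equation}\label{H}
F\in C^{d+1}\text{ near }v_0,\qquad a'(v_0),\dots,a^{(d)}(v_0)\text{ are linearly independent.}\tag{H}
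\end{equation}
Then \eqref{LPT} holds near $v_0$ with $\alpha=1/d$, and no smooth flux has a larger exponent \cite{Ju}. The Burgers flux $F(u)=(u^2/2,\dots,u^{d+1}/(d+1))$ satisfies \eqref{H} at every point. Any smooth flux obeying \eqref{LPT} for some $\alpha>0$ satisfies \eqref{H} somewhere, because functions whose Wronskian vanishes on an interval are linearly dependent on a subinterval.

\begin{theorem}\label{T1}
Let $d\ge3$, assume \eqref{H}, and put $e=a^{(d)}(v_0)$. Let $D\subset\R^d$ be a non-empty bounded open set and let $T,\e>0$. There is a datum with $|u_0-v_0|\le\e$, and $u_0=v_0$ outside $D$, whose solution has the following properties for every $t\in[0,T]$.
\begin{enumerate}[\rm(i)]
\item There is a set $E_t\subset D+ta(v_0)$ with $|E_t|\ge(1-\e)|D|$ such that
\[
\aplimsup_{y\to x}\frac{|u(y,t)-u(x,t)|}{|y-x|^{1/d}}=\infty\qquad\text{for every }x\in E_t .
\]
\item On almost every line parallel to $e$ that meets $E_t$ in a set of positive length, $u(\cdot,t)\notin BV^{1/d}$.
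\item $\displaystyle\lim_{h\to0+}\frac1h\int_{\R^d}|u(x+he,t)-u(x,t)|^d\,dx=\infty$.
\item $u(\cdot,t)-v_0\notin B^{1/d}_{1,q}$ for every $1\le q<d$.
\item $\dv_xa(u(\cdot,t))$ is a measure of total variation at most $\e$.
\end{enumerate}
\end{theorem}

The size of $\dv a(u)$ therefore gives no control at the critical exponent. In terms of function spaces the theorem reads as follows.

\begin{corollary}\label{Cor}
For $t\in[0,T]$, the function $u(\cdot,t)-v_0$ belongs to no Triebel--Lizorkin space $F^{1/d}_{p,q}$ with $1\le p<\infty$, $1\le q\le\infty$, and in particular to no $W^{1/d,p}$. It belongs to no Besov space $B^{1/d}_{p,q}$ with $p\ge d$ or $q<d$. It does not agree with a function of class $C^{1/d}$ on any subset of $E_t$ of positive measure.
\end{corollary}

Our second theorem needs no non-degeneracy and includes $d=2$. It shows that $BV$ regularity cannot be recovered by discarding a small set.

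\begin{theorem}\label{T2}
Let $d\ge2$, $F\in C^2(\R,\R^d)$ and $v_0\in\R$. Let $D,T,\e$ be as above. There is a datum with $|u_0-v_0|\le\e$, and $u_0=v_0$ outside $D$, such that for every $t\in[0,T]$
\[
\aplimsup_{y\to x}\frac{|u(y,t)-u(x,t)|}{|y-x|}=\infty
\]
at every point $x$ of a set $E_t$ with $|E_t|\ge(1-\e)|D|$. In particular $u(\cdot,t)$ does not agree with a $BV$ function on any subset of $E_t$ of positive measure.
\end{theorem}

\begin{remark}\label{Rall}
If we do not ask $u_0-v_0$ to have compact support, a single solution exhibits the failures in Theorem \ref{T1}(i)--(iv), locally in space, at every $t>0$. The same holds for Theorem \ref{T2}.
\end{remark}

\begin{remark}\label{Rcont}
Shocks are indispensable in Theorem \ref{T1}. Under \eqref{H}, a continuous solution with values near $v_0$ is locally of class $C^{1/d}$ for $t>0$. So the solution of Theorem \ref{T1} cannot be matched by such a shock-free solution on any subset of $E_t$ of positive measure.
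\end{remark}

Both remarks are proved in subsection \ref{s:rem}.

\subsection{Comparison with earlier examples}\label{s:comp}
The irregular solutions in \cite{Ch,DW,Ju,CJ,GJ,GGJJ} are one-dimensional or are built from planar waves. If $F$ is smooth and \eqref{H} holds on the range of a planar solution, its profile lies in $BV^{1/d}_{loc}$ by \cite{Ma}. Thus no planar wave can have the properties (i)--(iii). The oscillations over non-constant states in \cite{CHJ} are smooth as long as they propagate, and Remark \ref{Rcont} shows that shock-free solutions cannot serve either.

The new ingredient is the use of \emph{two-sided contacts}: admissible jumps that travel with the characteristic speed of both adjacent states. For the Burgers flux they exist precisely when $d\ge3$. A contact neither absorbs nor emits characteristics, so it does not contribute to $\dv a(u)$. We cut a rarefaction jump into many small ones and bend each into a staircase, whose steps are alternately contacts and rarefactions. The total strength of the rarefactions is unchanged, so the operation can be repeated, and each repetition adds a fixed amount to the sum of the $d$-th powers of the jumps. Most of the space remains covered by constant states, and in these we start again at a much smaller amplitude.

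Several of the tools are borrowed. Iterating a lamination so that one quantity stays bounded while another grows is the method of Conti, Faraco and Maggi \cite{CFM} for disproving $L^1$ estimates. The anisotropic scaling near a constant state appears in \cite{CJR,Ju,Si}. Repeating one oscillation many times, and separating examples in space to reach all times, are devices of \cite{GJ}.

\section{Function spaces and notations}\label{s:spaces}
We write $|A|$ for Lebesgue measure, $|\Sigma|$ for the area of a piece of a hyperplane, and $e_1,\dots,e_d$ for the standard basis. Throughout, $\Omega=(-8,8)^d$.

Let $0<\gamma<1$ and $\omega_p(g,h)=\sup_{|z|\le h}\|g(\cdot+z)-g\|_{L^p}$. The space $B^\gamma_{p,q}$, $1\le p,q\le\infty$, consists of the $g\in L^p$ with $h^{-\gamma}\omega_p(g,h)\in L^q((0,1),dh/h)$. The spaces $F^\gamma_{p,q}$, $1\le p<\infty$, include $W^{\gamma,p}=F^\gamma_{p,p}$ and are contained in $F^\gamma_{p,\infty}$. We need only the following consequence of their description by means of differences \cite[section 3.5.3]{Tr}: if $g\in F^\gamma_{p,\infty}$, then
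\begin{equation}\label{TL}
\sup_{0<\rho<1}\rho^{-\gamma-d}\int_{B(x,\rho)}|g(y)-g(x)|\,dy<\infty\quad\text{for a.e. }x.
\end{equation}

A function on a line is in $BV^{1/k}$ if it agrees a.e.\ with some $g$ for which the sums $\sum_i|g(x_{i+1})-g(x_i)|^k$ over increasing sequences are bounded. Then $|g(y)-g(x)|^k\le|V(y)-V(x)|$ for a bounded monotone function $V$. Since $V$ is differentiable a.e.,
\begin{equation}\label{BVs}
|g(y)-g(x)|=O(|y-x|^{1/k})\ \text{ as }y\to x,\quad\text{for a.e. }x.
\end{equation}

\begin{definition}
Let $0<\gamma\le1$. A point $x$ is \emph{$\gamma$-rough} for $g$ if there are $\rho_j\to0$, $K_j\to\infty$ and unit vectors $\zeta_j$ such that
\[
|g(y)-g(x)|\ge K_j\rho_j^\gamma\quad\text{for a.e. }y\in B(x+\rho_j\zeta_j,\rho_j/4).
\]
\end{definition}

These balls fill the fraction $5^{-d}$ of $B(x,5\rho_j/4)$. Hence $\aplimsup_{y\to x}|g(y)-g(x)|/|y-x|^\gamma=\infty$ at a $\gamma$-rough point, and the supremum in \eqref{TL} is infinite there.

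\section{Some facts from Kru\v zkov theory}\label{s:Kr}
Everything in this section is classical; see \cite{Kr,Da}.

\begin{proposition}\label{PK}
Solutions obey the maximum principle. If $u,\tilde u$ take values in an interval on which $|a|\le M$, then
\[
\int_{B(x,r)}|u-\tilde u|(y,t)\,dy\le\int_{B(x,r+Mt)}|u_0-\tilde u_0|\,dy .
\]
If $u_0\in BV_{loc}$, then $|\partial_ju(\cdot,t)|(B(x,r))\le|\partial_ju_0|(B(x,r+Mt))$ for each $j$.
\end{proposition}

The \emph{equation with speed $b$} is \eqref{eq} for a flux whose derivative is $b$. Let $L$ be an invertible matrix and $\delta,\theta>0$. Put
\begin{equation}\label{resc}
u(x,t)=v+\delta U(y,s),\qquad x=ta(v)+\theta Ly,\qquad t=\theta s .
\end{equation}
Then $u$ solves \eqref{eq} if and only if $U$ solves the equation with speed
\begin{equation}\label{speed}
b(w)=L^{-1}\big(a(v+\delta w)-a(v)\big).
\end{equation}
Moreover $\dv_xa(u)=\theta^{-1}\dv_yb(U)$.

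Next consider the planar Riemann datum equal to $w^-$ for $\nu\cdot y<c$ and to $w^+>w^-$ for $\nu\cdot y>c$, where $|\nu|=1$. Let $f'=\nu\cdot b$, and let $f_*$ be the lower convex envelope of $f$ on $[w^-,w^+]$. The solution is $W((\nu\cdot y-c)/s)$, where $W$ is the non-decreasing generalized inverse of $f_*'$. It equals $w^-$ or $w^+$ outside the interval of \emph{wave speeds}, whose endpoints are
\begin{equation}\label{waves}
\inf_{w^-<w\le w^+}\frac{f(w)-f(w^-)}{w-w^-}\qquad\text{and}\qquad\sup_{w^-\le w<w^+}\frac{f(w^+)-f(w)}{w^+-w}.
\end{equation}
Each component of $\{f>f_*\}$ is crossed by a jump of $W$.

Finally, fix $T>0$. For a bounded open set $P$ define the tube
\[
\cT(P,v)=\{(x+ta(v),t);\ x\in P,\ 0\le t\le T\}.
\]
Its \emph{size} is $|P|$, the measure of each of its time sections. We call it a \emph{plateau} of $u$ if $u=v$ on it.

\begin{lemma}\label{Lglue}
Let $\cT(P,v)$ be a plateau of a solution $u$. Let $w$ be a solution equal to $v$ outside a compact subset of this tube. Then $u+w-v$ is a solution on $[0,T]$.
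\end{lemma}
\begin{proof}
Near each point the function coincides with $u$ or with $w$, and the entropy inequalities are local.
\end{proof}

\section{Non-existence of $BV$ regularizing on sets of positive measure}\label{s:BV}

\subsection{Polyhedral data for a short time}
Fix a model speed $\beta\in C^1([0,1],\R^d)$. A function $U_0:\R^d\to[0,1]$ is \emph{polyhedral} if it has compact support in $(-\frac12,\frac32)^d$ and is constant on each component of the complement of finitely many hyperplanes $H_i$. These hyperplanes cut one another into relatively open convex pieces. A \emph{facet} is such a piece $\Sigma$ across which $U_0$ jumps. We attach to it the two values $w^-<w^+$, the unit normal $\nu$ pointing to the side of $w^+$, and the vector $N=|\Sigma|\nu$.

\begin{definition}
A facet is a \emph{contact} if the function
\begin{equation}\label{phi}
\varphi(w)=\int_{w^-}^wN\cdot\big(\beta(r)-\beta(w^-)\big)\,dr
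\end{equation}
is positive on $(w^-,w^+)$ and $\varphi(w^+)=\varphi'(w^+)=0$. The \emph{cost} of any other facet is $\int_{w^-}^{w^+}|N\cdot\beta'(w)|\,dw$. We write $\cC(U_0)$ for the sum of these costs.
\end{definition}

For the speed $\beta$, a contact is an admissible shock with velocity $\nu\cdot\beta(w^-)=\nu\cdot\beta(w^+)$. We shall use nearby speeds $b$, with
\begin{equation}\label{close}
b(0)=0,\qquad|b-\beta|\le\sigma,\qquad|b'-\beta'|\le\sigma\quad\text{on }[0,1],
\end{equation}
where $\sigma\le1$. Fix $M\ge1+\max(|\beta|+|\beta'|)$ and $\Lambda>2M$. For $\tau>0$, let $Z$ be the set of points of $\overline\Omega$ at distance at most $\Lambda\tau$ from two different hyperplanes $H_i$. Then $|Z|=O(\tau^2)$, and the part of the facets within distance $\Lambda\tau$ of $Z$ has area $O(\tau)$. In this subsection the constants in $O(\cdot)$ depend only on $U_0$, $M$ and $\Lambda$.

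Put $\mu_\Sigma=2\sigma$ for a contact and $\mu_\Sigma=2\sigma+\int_{w^-}^{w^+}|\nu\cdot\beta'|\,dw$ for the other facets. Let $S$ be the open set obtained from $\Omega$ by removing $Z$, the hyperplanes, and the prisms
\[
\{y+r\nu;\ y\in\overline\Sigma,\ |r|\le\mu_\Sigma\tau\}.
\]
Given numbers $r_\Sigma\in(0,\Lambda]$, the sets
\[
A_\Sigma=S\cap\{y-r\nu;\ y\in\Sigma,\ 0<r<r_\Sigma\tau\}
\]
are open and pairwise disjoint, and
\begin{equation}\label{Asig}
|A_\Sigma|\ge(r_\Sigma-\mu_\Sigma)|\Sigma|\tau-O(\tau^2).
\end{equation}

\begin{lemma}\label{Lshort}
Let $\tau$ be small in terms of $U_0,M,\Lambda$, and then let $\sigma$ be small enough. Let $U$ be the solution with datum $U_0$ and a speed $b$ satisfying \eqref{close}. For $0\le s\le\tau$ the function $U(\cdot,s)$ is supported in $(-1,2)^d$, and the following hold.
\begin{enumerate}[\rm(a)]
\item If $y\in\Omega\setminus Z$, then in $B(y,(\Lambda-M)\tau)$ the solution is constant, or is the planar Riemann solution of the facet that meets $B(y,\Lambda\tau)$.
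\item For a contact, the wave speeds and the numbers $\nu\cdot b(w^\pm)$ lie within $\sigma$ of $\nu\cdot\beta(w^-)$. The Riemann solution contains a shock of strength at least $(w^+-w^-)/2$.
\item If $y\in S$, then $U=U_0(y)$ near the segment $\{(y+sb(U_0(y)),s);\ 0\le s\le\tau\}$. Moreover $|\Omega\setminus S|\le(2\cC(U_0)+1)\tau$.
\item The measure $\dv b(U(\cdot,s))$ has total variation at most $\cC(U_0)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The claim on the support follows from Proposition \ref{PK}. If $y\notin Z$, the ball $B(y,\Lambda\tau)$ meets at most one hyperplane. So $U_0$ is constant or is a Riemann datum in that ball, and Proposition \ref{PK} gives (a). Note that if the ball meets a facet, then the orthogonal projection of $y$ on its hyperplane lies in that facet.

For a contact and $b=\beta$, both numbers in \eqref{waves} equal $\nu\cdot\beta(w^\pm)$. The difference quotients in \eqref{waves} are averages of $\nu\cdot b$, so they change by at most $\sigma$ when $\beta$ is replaced by $b$. Also $f$ exceeds its chord by at least $\varphi/|\Sigma|-2\sigma$, while $f_*$ lies below the chord. Hence $W$ jumps across an interval which tends to $(w^-,w^+)$ as $\sigma\to0$. This proves (b). It also shows that the total variation of $\nu\cdot b(W)$ tends to $0$ with $\sigma$.

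For any facet the wave speeds lie in the range of $\nu\cdot b$ on $[w^-,w^+]$. Together with (b), this shows that they differ from $\nu\cdot b(w^\pm)$ by at most $\mu_\Sigma$. So a characteristic starting at distance more than $\mu_\Sigma\tau$ from the facet does not meet its waves up to time $\tau$. It stays in the ball of (a), because $\Lambda>2M$. Finally
\[
|\Omega\setminus S|\le2\tau\sum_\Sigma\mu_\Sigma|\Sigma|+O(\tau^2),
\]
and (c) follows.

By (a), the mass of $\dv b(U(\cdot,s))$ outside $Z$ is at most the sum over the facets of $|\Sigma|$ times the total variation of $\nu\cdot b(W)$. Since $W$ is monotone, this variation is at most $\int_{w^-}^{w^+}|\nu\cdot\beta'|\,dw+\sigma$. For contacts we have seen that it tends to $0$. So the sum is at most $\cC(U_0)+\frac12$ for small $\sigma$. To treat $Z$, cover it by balls of radius $\tau$ with bounded overlap. Proposition \ref{PK} gives $|DU(\cdot,s)|(Z)=O(\tau)$, and $b$ is Lipschitz. This proves (d).
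\end{proof}

\subsection{Cells and their packing}
Fix $T>0$, $0<\gamma\le1$ and a constant $C_*\ge1$.

\begin{definition}\label{Dcell}
Let $n\ge1$ and $\tau>0$. A \emph{cell of type $(n,\tau)$}, with base $v$ and amplitude $\delta$, consists of an open parallelepiped $R$, a solution $w$ of \eqref{eq} on $[0,T]$, and finitely many disjoint plateaus of $w$ contained in $\cT(R,v)$, some of them \emph{marked}. We require the following.
\begin{enumerate}[\rm(C1)]
\item $v\le w\le v+\delta$, and $w=v$ outside a compact subset of $\cT(R,v)$.
\item The plateaus have total size at least $(1-C_*\tau)|R|$. The marked ones have total size at least $2^n\tau|R|$.
\item There is $\rho_0>0$ with the following property. For every $(x,t)$ in a marked plateau there are $\rho\ge\rho_0$ and a unit vector $\zeta$ such that $B(x+\rho\zeta,\rho/4)\subset R+ta(v)$, and $|w(y,t)-w(x,t)|\ge n\rho^\gamma$ for a.e.\ $y$ in this ball.
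\end{enumerate}
\end{definition}

Any spatial translate of a cell is a cell. The point of (C2) is that the marked part is much larger than the part lost.

\begin{proposition}\label{Ppack}
Let $0<\e<1$ and $I=[v_0,v_0+\e]$. Assume that for every $n$, every $\tau$ small in terms of $n$, every $v\in I$, and every $\delta$ small in terms of $n,\tau,v$, there is a cell of type $(n,\tau)$ with base $v$ and amplitude $\delta$, whose diameter tends to $0$ with $\delta$.

Then there is a solution $u$ on $[0,T]$, with values in $I$ and with $u_0=v_0$ outside $D$, such that for every $t\in[0,T]$ the function $u(\cdot,t)$ is $\gamma$-rough at each point of a set $E_t\subset D+ta(v_0)$ with $|E_t|\ge(1-\e)|D|$.
\end{proposition}

\begin{proof}
Fix $0<\e_0\le\e/(4C_*)$. For each $n$ choose an admissible $\tau^{(n)}\le\e_02^{-n^2}$. Form a sequence $(n_k,\tau_k)_{k\ge1}$ by listing the pairs $(n,\tau^{(n)})$ in order, the $n$-th pair being repeated $\lceil\e_02^{-n}/\tau^{(n)}\rceil$ times. Then $n_k\to\infty$ and
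\begin{equation}\label{sums}
\sum_k\tau_k\le2\e_0,\qquad\sum_k2^{n_k}\tau_k=\infty,\qquad\sum_k\tau_k^{\lambda}=\infty\quad\text{for every }\lambda<1 .
\end{equation}

We construct solutions $u^k$ and finite families $\cP_k$ of disjoint plateaus of $u^k$. Start from $u^0\equiv v_0$ and $\cP_0=\{\cT(D,v_0)\}$. Given $u^{k-1}$, choose one small amplitude $\delta_k$. For each $\cT(P,v)\in\cP_{k-1}$ take a cell of type $(n_k,\tau_k)$ with base $v$ and amplitude $\delta_k$. If $\delta_k$ is small, finitely many disjoint translates of its parallelepiped lie in $P$ and fill at least the fraction $1-C_*\tau_k$ of it. Insert these translated cells by Lemma \ref{Lglue}. We call them the \emph{cells of round $k$}. Let $u^k$ be the resulting solution and $\cP_k$ the family of all their plateaus.

Each $\delta_k$ may be taken as small as we please once the earlier rounds are fixed. We require $\sum_k\delta_k\le\e$. We also require the tail
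\[
\Delta_k=\sum_{j>k}\delta_j
\]
to satisfy $4\Delta_k\le\rho_0^\gamma$ for each of the finitely many cells of round $k$. The $u^k$ converge uniformly to a solution $u$ with values in $I$, and $|u-u^k|\le\Delta_k$.

Fix $t$. Let $S_k$ be the section at time $t$ of the union of $\cP_k$, and $A_k\subset S_k$ the section of the union of its marked members. Inside each member of $\cP_{k-1}$, the members of $\cP_k$ fill at least the fraction $1-2C_*\tau_k$. The marked ones fill at least the fraction $2^{n_k-1}\tau_k$. Therefore
\[
\Big|\bigcap_kS_k\Big|\ge(1-\e)|D|,\qquad
\Big|S_k\setminus\bigcup_{j=m}^kA_j\Big|\le|D|\prod_{j=m}^k\big(1-2^{n_j-1}\tau_j\big).
\]
For fixed $m$ the product tends to $0$ as $k\to\infty$, by \eqref{sums}. So almost every point of $\bigcap_kS_k$ lies in infinitely many $A_k$. Let $E_t$ consist of those among these points which are Lebesgue points of $u(\cdot,t)$ with value $\lim_ku^k(x,t)$.

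Let $x\in E_t\cap A_k$. On the ball given by (C3), almost everywhere,
\[
|u(y,t)-u(x,t)|\ge n_k\rho^\gamma-2\Delta_k\ge\tfrac12n_k\rho^\gamma .
\]
The radius $\rho$ is at most the diameter of the cell, which we may take smaller than $1/k$. Hence $x$ is $\gamma$-rough.
\end{proof}

Our cells come from Lemma \ref{Lshort} by the change of variables \eqref{resc}, with
\begin{equation}\label{cellpar}
\theta=T/\tau,\qquad R=\theta L\Omega .
\end{equation}
The marked plateaus are the images of the tubes over some of the sets $A_\Sigma$. The unmarked ones lie over the interior of the rest of $S$, split according to the value of $U_0$. Only a null set of $S$ is lost in this way. By Lemma \ref{Lshort}(c) these tubes are plateaus. They are disjoint, because tubes with the same value are translated by the same vector, and $U$ cannot take two values on an open set. They stay over $\Omega$, because $b(0)=0$. Thus (C1) and the first half of (C2) hold as soon as $C_*\ge2\cC(U_0)+1$.

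\subsection{Proof of Theorem \ref{T2}}
We may assume $\e<1$. We verify the hypothesis of Proposition \ref{Ppack} with $\gamma=1$. Fix $n$ and $v\in I$. Since $d\ge2$, we can rotate the coordinates so that $a'(v)\cdot e_d=0$. Put
\[
r=\max\{2^{n+1}|\Omega|,\,4Tn\},\qquad L=\delta\diag(1,\dots,1,r^{-2}).
\]
As $\delta\to0$, the speed \eqref{speed} converges in $C^1([0,1])$ to $\beta(w)=wa'(v)$.

Take $U_0=\mathbf 1_{(0,1)^d}$ and $\Lambda=2M+6r$. Both $M$ and $\cC(U_0)$ are bounded in terms of $\max_I|a'|$. So $C_*$ can be fixed independently of $n$ and $v$, and the threshold for $\tau$ independently of $v$.

Let $\Sigma$ be the face $\{y_d=0\}$ of the cube. Since $\beta\cdot e_d=0$, we have $\mu_\Sigma=2\sigma$, and the wave speeds of $\Sigma$ lie in $[-\sigma,\sigma]$. Mark $A_\Sigma$, with $r_\Sigma=r$. By \eqref{Asig}, $|A_\Sigma|\ge r\tau/2\ge2^n\tau|\Omega|$. This gives (C2).

Put $\rho=4T\delta/r$ and let $z=(z',z_d)\in B(e_d,\frac14)$. The displacement $\rho z$ in $x$ corresponds to the displacement $4\tau(z'/r,\,rz_d)$ in $y$. Its length is at most $5r\tau$ and its last component exceeds $3r\tau$. The points of $A_\Sigma$ carry the value $0$ and do not move. By Lemma \ref{Lshort}(a), the displacement takes them across the waves of $\Sigma$, into the region where $U=1$. So $w$ changes by $\delta=r\rho/(4T)\ge n\rho$, which is (C3).

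Proposition \ref{Ppack} now gives the first assertion. The second follows because a $BV$ function is approximately differentiable a.e.\ \cite[chapter 6]{EG}, and almost every point of a measurable set is a point of density one. \qed

\section{Non-existence of the endpoint regularizing effect}\label{s:end}
In this section $d\ge3$ and the model speed is $\beta(w)=(w,w^2,\dots,w^d)$.

\subsection{Lamination of a rarefaction}
Call a facet \emph{expansive} if $N\cdot\beta'>0$ on $[w^-,w^+]$. For a polyhedral $U$, let $\cE(U)$ be the total cost of its expansive facets, and put
\[
\cG(U)=\sum_{\text{contacts}}(w^+-w^-)^d\,|N\cdot e_d| .
\]
The quantities $\cC$, $\cE$ and $\cG$ do not change when facets are subdivided. We modify $U$ by two elementary operations. The proof of the next lemma is in the Appendix.

\begin{lemma}\label{Lop}
Let $\Sigma$ be a facet of a polyhedral function $U$, with data $(w^-,w^+,N)$. Consider one of the following lists:
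\begin{enumerate}[\rm(a)]
\item $(w_{i-1},w_i,N)$ for $1\le i\le m$, where $w^-=w_0<\dots<w_m=w^+$;
\item $(w^-,w^+,N^1)$ and $(w^-,w^+,N^2)$, where $N=N^1+N^2$ and $N^1,N^2$ are linearly independent.
\end{enumerate}
Let $\e'>0$. We can change $U$ on a set of measure less than $\e'$, keeping it polyhedral and at most subdividing the other facets, so that $\Sigma$ is replaced as follows. For each entry $(w',w'',N')$ of the list there is a group of facets with values $w',w''$ and normal $N'/|N'|$, whose total area is within $\e'$ of $|N'|$. The remaining new facets have total area less than $\e'$.
\end{lemma}

The following proposition is the core of the paper.

\begin{proposition}\label{Plam}
For every $G>0$ there is a polyhedral function $U_0$ with
\[
\cC(U_0)\le2d+1,\qquad\cG(U_0)\ge G,\qquad\int U_0\,dy\ge\tfrac12 .
\]
\end{proposition}

\begin{proof}
Let
\[
\pi(r)=(1-r^2)^2(2+r)^{d-3},\qquad\vartheta=\Big(2\max_{[-1,1]}|\pi''|\Big)^{-1},\qquad c_d=2^{d-1}(d+1)\vartheta .
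\]
The polynomial $\pi$ is monic of degree $d+1$, positive on $(-1,1)$, and has double zeros at $\pm1$. This is the only place where we need $d\ge3$.

We claim that for every polyhedral $U$ and every $\e'>0$ there is a polyhedral $\tilde U$ with $\|\tilde U-U\|_{L^1}\le\e'$ and
\begin{equation}\label{step}
\cC(\tilde U)\le\cC(U)+\e',\qquad\cE(\tilde U)\ge\cE(U)-\e',\qquad\cG(\tilde U)\ge\cG(U)+c_d\,\cE(U)-\e' .
\end{equation}

Consider an expansive facet $(w^-,w^+,N)$ and put $g=N\cdot\beta'>0$. Divide $[w^-,w^+]$ into equal intervals $J=[c-\eta,c+\eta]$, with $\eta$ so small that $g>g(c)/2$ on each $J$. The components of $\beta'$ form a basis of the polynomials of degree at most $d-1$. So for each $J$ there is a vector $N^1$ with
\begin{equation}\label{N1}
N^1\cdot\beta'(w)=\vartheta\,g(c)\,\pi''\Big(\frac{w-c}{\eta}\Big).
\end{equation}
Put $N^2=N-N^1$. We observe the following.
\begin{enumerate}[1.]
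\item The data $(c-\eta,c+\eta,N^1)$ define a contact. Indeed the function \eqref{phi} equals $\vartheta g(c)\eta^2\pi((w-c)/\eta)$, since both have the same second derivative and vanish with their first derivative at $c-\eta$.
\item The data $(c-\eta,c+\eta,N^2)$ are expansive, because $N^2\cdot\beta'\ge g-g(c)/2>0$ on $J$. Their cost is exactly $\int_Jg$, because $\int_{-1}^1\pi''=0$.
\item The vectors $N^1,N^2$ are linearly independent, since $N^1\cdot\beta'$ changes sign on $J$ and $N^2\cdot\beta'$ does not.
\item The leading coefficients in \eqref{N1} give $N^1\cdot e_d=(d+1)\vartheta g(c)\eta^{1-d}$. Hence
\[
(2\eta)^d\,|N^1\cdot e_d|=c_d\,|J|\,g(c).
\]
\end{enumerate}

Apply Lemma \ref{Lop}(a) to cut the jump into the intervals $J$. Then apply Lemma \ref{Lop}(b) to each facet of the resulting groups, with $N^1,N^2$ scaled in proportion to its area. Up to arbitrarily small errors, the expansive facet is replaced by expansive facets of the same total cost $\int_{w^-}^{w^+}g$, together with contacts. By item 4, the contacts add to $\cG$ a Riemann sum for $c_d\int_{w^-}^{w^+}g$. The leftover facets have arbitrarily small area, and therefore arbitrarily small cost. Doing this for every expansive facet of $U$, with $\eta$ small, proves \eqref{step}.

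Now start from $\mathbf 1_{(0,1)^d}$. Each of its $2d$ faces has cost $1$, and the face $\{y_1=0\}$ is expansive. Iterate \eqref{step} with errors whose sum is at most $\frac12$. At every stage $\cC\le2d+1$, $\cE\ge\frac12$, and the integral is at least $\frac12$. After $k$ steps, $\cG\ge(kc_d-1)/2$.
\end{proof}

\subsection{Cells at the critical exponent}
The assertions of Theorem \ref{T1} are preserved by a linear change of the space variables, after adjusting $\e$. So we may assume $a^{(j)}(v_0)=j!\,e_j$ for $1\le j\le d$, and replace $e$ by $e_d$. Define $L=L_{v,\delta}$ by
\[
L_{v,\delta}\,e_j=\frac{\delta^j}{j!}\,a^{(j)}(v),\qquad1\le j\le d .
\]
Decrease $\e$ so that $\e<1$, $F$ is $C^{d+1}$ near $I=[v_0,v_0+\e]$, and $\|L_{v,1}^{-1}-\mathrm{Id}\|\le\frac1{10}$ for $v\in I$. We have $\delta^dL^{-1}=\diag(\delta^{d-1},\dots,\delta,1)L_{v,1}^{-1}$. Hence, for $\delta\le1$,
\begin{equation}\label{Linv}
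\|\delta^dL^{-1}\|\le\tfrac{11}{10},\qquad\delta^dL^{-1}z=(L_{v,1}^{-1}z)_d\,e_d+O(\delta|z|).
\end{equation}
By Taylor's formula for $a$ and $a'$, with remainder $o(\delta^d)$ for $a(v+\delta w)$ and for $\delta a'(v+\delta w)$, the speed \eqref{speed} converges to $\beta$ in $C^1([0,1])$ as $\delta\to0$. So \eqref{close} holds with $\sigma$ as small as we wish.

\begin{lemma}\label{Lcell}
The hypothesis of Proposition \ref{Ppack} holds with $\gamma=1/d$, $C_*=4d+3$, and $\zeta=\pm e_d$ in {\rm(C3)}. For every $t\in[0,T]$ the cells have the following further properties.
\begin{enumerate}[\rm(D1)]
\item There are finitely many disjoint compact pieces of hyperplanes $\Gamma\subset R+ta(v)$ and numbers $j_\Gamma>0$, the latter independent of $t$, as follows. Let $X_\Gamma(h)$ be the set of $x$ for which the segment $[x,x+he_d]$ meets $\Gamma$. For small $h$ we have $|w(x+he_d,t)-w(x,t)|\ge j_\Gamma$ a.e.\ on $X_\Gamma(h)$, and
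\[
\sum_\Gamma j_\Gamma^d\,|X_\Gamma(h)|\ge2^{n-d-2}\,\frac\tau T\,|R|\,h .
\]
\item Let $h_*=4T\delta^d/\tau$. There is a set $R'$ such that $R'$ and $R'+h_*e_d$ lie in $R+ta(v)$, and
\[
\int_{R'}|w(x+h_*e_d,t)-w(x,t)|\,dx\ge\frac{\delta|R|}{2|\Omega|}.
\]
\item The measure $\dv a(w(\cdot,t))$ has total variation at most $(2d+2)\tau|R|/T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $n$, put $\kappa=\min\{1,(2n)^{-d}/(5T)\}$. Take $U_0$ from Proposition \ref{Plam} with $G=2^{n+1}|\Omega|/\kappa$, and let $\Lambda=2M+8$. Choose $\tau$ small and then $\delta$ small, and define the cell by \eqref{resc} and \eqref{cellpar}. Its diameter is $O(\delta)$ for fixed $\tau$.

From now on $\Sigma$ ranges over the contacts with $\nu_d=\nu\cdot e_d\ne0$. Write $j=w^+-w^-$, and mark $A_\Sigma$ with $r_\Sigma=\kappa j^d|\nu_d|$. Since $\sum_\Sigma r_\Sigma|\Sigma|=\kappa\,\cG(U_0)$, the estimate \eqref{Asig} gives
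\[
\sum_\Sigma|A_\Sigma|\ge\tfrac12\kappa\,\cG(U_0)\,\tau\ge2^n\tau|\Omega| .
\]
This proves (C2).

For (C3), let $y\in A_\Sigma$ and $0\le s\le\tau$. By Lemma \ref{Lshort}(b), the point $y+sb(w^-)$ is at distance at most $(r_\Sigma+2\sigma)\tau\le2r_\Sigma\tau$ from the plane of the shock. Put
\[
\rho=5T\kappa(\delta j)^d,\qquad\zeta=\operatorname{sgn}(\nu_d)\,e_d .
\]
For $z\in B(\zeta,\frac14)$, the displacement $\rho z$ in $x$ corresponds to the displacement $5\kappa j^d\tau\,\delta^dL^{-1}z$ in $y$. We have $\operatorname{sgn}(\nu_d)(L_{v,1}^{-1}z)_d\ge\frac58$. So, by \eqref{Linv}, for small $\delta$,
\begin{equation}\label{cross}
\nu\cdot\delta^dL^{-1}z\ge\tfrac12|\nu_d| .
\end{equation}
The displacement in $y$ therefore has $\nu$-component at least $\frac52r_\Sigma\tau$, and length at most $7\tau$. It crosses the shock and stays in the ball of Lemma \ref{Lshort}(a). Since the Riemann solution is monotone, $w$ increases by at least $\delta j/2\ge n\rho^{1/d}$. This proves (C3).

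For (D1), choose a compact subset of $\Sigma\setminus Z$ of area at least $|\Sigma|/2$, and move it in the direction $\nu$ with the shock. Let $\Gamma$ be its image in the $x$ variables, and put $j_\Gamma=\delta j/2$. These sets are disjoint by the definition of $Z$. The Jacobian of $y\mapsto x$ is $|R|/|\Omega|$, so \eqref{cross} gives
\[
|X_\Gamma(h)|\ge\frac{|R|}{|\Omega|}\cdot\frac{h}{\theta\delta^d}\cdot\frac{|\nu_d|}2\cdot\frac{|\Sigma|}2 .
\]
Multiply by $j_\Gamma^d$, sum over $\Sigma$, and use $\theta=T/\tau$ and $\cG(U_0)\ge2^n|\Omega|$.

For (D2), the displacement $h_*e_d$ corresponds to $4\delta^dL^{-1}e_d$. By \eqref{Linv} it moves the cube $(-1,2)^d$, which contains the support of $U$, onto a disjoint cube inside $\Omega$. Let $R'$ be the image of $(-1,2)^d$. The integral in (D2) equals $\delta\frac{|R|}{|\Omega|}\int U(y,s)\,dy$, and $\int U(y,s)\,dy=\int U_0\,dy\ge\frac12$.

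Finally, (D3) follows from Lemma \ref{Lshort}(d) and the identity $\dv_xa(w)=\theta^{-1}\dv_yb(U)$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Apply Proposition \ref{Ppack} to the cells of Lemma \ref{Lcell}. We take $\e_0$ so small that $2\e_0(2d+2)|D|/T\le\e$. With $h_k=4T\delta_k^d/\tau_k$, we also choose the amplitudes so that $h_1\le\frac12$ and
\begin{equation}\label{extra}
h_{k+1}\le\frac{h_k}2,\qquad\Delta_k\le\frac{\delta_k}{8|\Omega|},\qquad\Delta_k\le\frac{j_\Gamma}4\quad\text{for every }\Gamma\text{ of round }k .
\end{equation}
The cells of each round have total volume between $(1-\e)|D|$ and $|D|$. Fix $t\in[0,T]$.

\emph{Proof of {\rm(i)}.} Every point of $E_t$ is $1/d$-rough.

\emph{Proof of {\rm(ii)}.} The inequalities in the definition of a rough point hold at every Lebesgue point of $u(\cdot,t)$ in the balls concerned. These balls are centered on the line through $x$ parallel to $e_d$. On almost every such line, almost every point is a Lebesgue point of $u(\cdot,t)$. On these lines, \eqref{BVs} with $k=d$ fails at almost every point of $E_t$, for any function that agrees a.e.\ with $u(\cdot,t)$.

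\emph{Proof of {\rm(iii)}.} The pieces $\Gamma$ of later rounds lie in plateaus of the earlier solutions, while those of round $k$ are jumps of $u^k$. So the pieces of the first $m$ rounds are pairwise disjoint compact sets, and the sets $X_\Gamma(h)$ are disjoint for small $h$. By \eqref{extra}, $|u(x+he_d,t)-u(x,t)|\ge j_\Gamma/2$ a.e.\ on $X_\Gamma(h)$. Hence (D1) gives
\[
\liminf_{h\to0+}\frac1h\int|u(x+he_d,t)-u(x,t)|^d\,dx\ge\frac{(1-\e)|D|}{2^{2d+2}\,T}\sum_{k=1}^m2^{n_k}\tau_k .
\]
The right-hand side tends to infinity with $m$, by \eqref{sums}.

\emph{Proof of {\rm(iv)}.} Sum (D2) over the cells of round $k$ and use $|u-u^k|\le\Delta_k$ with \eqref{extra}. We get
\[
\omega_1(u(\cdot,t),h_k)\ge\frac{(1-\e)|D|}{4|\Omega|}\,\delta_k=c\,\tau_k^{1/d}h_k^{1/d},
\]
where $c>0$ does not depend on $k$. The function $\omega_1$ is non-decreasing, and the intervals $(h_k,2h_k)$ are disjoint. Therefore
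\[
\int_0^1\big(h^{-1/d}\omega_1(u(\cdot,t),h)\big)^q\,\frac{dh}h\ge c'\sum_k\tau_k^{q/d}.
\]
This is infinite for $q<d$, by \eqref{sums}.

\emph{Proof of {\rm(v)}.} The difference $a(u^k)-a(u^{k-1})$ is the sum of the functions $a(w)-a(v)$ over the cells of round $k$. By (D3), the total variation of $\dv a(u^k(\cdot,t))$ is at most $(2d+2)|D|T^{-1}\sum_j\tau_j\le\e$. The bound passes to the uniform limit. \qed

\subsection{Proofs of Corollary \ref{Cor} and of the remarks}\label{s:rem}
\begin{proof}[Proof of Corollary \ref{Cor}]
Rough points violate \eqref{TL}, which excludes the spaces $F^{1/d}_{p,q}$. The function $u(\cdot,t)-v_0$ has compact support, so its modulus $\omega_p$ dominates a multiple of $\omega_{p'}$ when $p\ge p'$. Thus (iii) excludes $B^{1/d}_{p,q}$ for $p\ge d$, and (iv) excludes it for $q<d$. If $u(\cdot,t)$ agreed with a $C^{1/d}$ function on a subset of $E_t$ of positive measure, the approximate upper limit in (i) would be finite at its points of density one.
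\end{proof}

\begin{proof}[Proof of Remark \ref{Rall}]
We follow the device of \cite{GJ}. Take the examples for $T=1,2,\dots$, all with values in the same bounded interval, and add translates of their perturbations of $v_0$. By Proposition \ref{PK}, the translations can be chosen so large that the $m$-th example is not influenced by the others up to time $m$.
\end{proof}

\begin{proof}[Proof of Remark \ref{Rcont}]
H\"older estimates for continuous solutions, also with a source, are studied in \cite{ACCM}. We give the short argument needed here. Silvestre \cite{Si} proved that a continuous entropy solution is constant along the segment of direction $(a(v),1)$ through any point where $u=v$. Consequently a segment of this direction which starts in $\{u>v\}$ remains in $\{u>v\}$.

Suppose $u(x,t)>v+\delta$, and put $v_j=v+\delta(1-j/d)$ for $0\le j\le d$. Move successively in the directions $(a(v_j),1)$, for times $|t_j|\le c$, where $c$ depends on $t$. We never leave $\{u>v\}$. The divided differences of these $d+1$ vectors have coefficients $O(\delta^{-d})$, and by \eqref{H} they are close to a fixed basis of $\R^{d+1}$. So the points reached fill a ball of radius $c'\delta^d$ about $(x,t)$. This is the $C^{1/d}$ estimate.
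\end{proof}

\appendix
\section{Proof of Lemma \ref{Lop}}
Translate so that $\Sigma\subset\{N\cdot y=0\}$. Choose a closed convex polytope $\Sigma'\subset\Sigma$ of almost full area. For small $r_0$ the prism
\[
\Pi=\{y+r\nu;\ y\in\Sigma',\ |r|\le r_0\}
\]
meets no other facet, and $U$ equals $w^-$ and $w^+$ on its two halves. We change $U$ only inside $\Pi$, and not near its two bases. The leftover facets then consist of $\Sigma\setminus\Sigma'$ and parts of the lateral boundary of $\Pi$, which has area $O(r_0)$.

In case (a), insert $m-1$ thin layers parallel to $\Sigma'$, with the values $w_1,\dots,w_{m-1}$ in increasing order.

In case (b), let $\lambda>0$ be small compared with $r_0|N|$, and put
\[
Y_\lambda=\big\{y;\ \lfloor N^1\cdot y/\lambda\rfloor+\lfloor N^2\cdot y/\lambda\rfloor\ge0\big\}.
\]
Then $\{N\cdot y\ge2\lambda\}\subset Y_\lambda\subset\{N\cdot y\ge0\}$. Set $U=w^+$ on $\Pi\cap Y_\lambda$ and $U=w^-$ on $\Pi\setminus Y_\lambda$. The boundary of $Y_\lambda$ is a staircase of strips with inner normals $N^1/|N^1|$ and $N^2/|N^2|$. Let $m_1,m_2$ be the areas of the two kinds of strips inside $\Pi$. Apply the divergence theorem to constant vector fields on the region between $\Sigma'$ and the staircase. This gives
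\[
m_1\frac{N^1}{|N^1|}+m_2\frac{N^2}{|N^2|}=\frac{|\Sigma'|}{|\Sigma|}\,N+O(\lambda).
\]
Since $N=N^1+N^2$ and the two vectors are linearly independent, $m_i\to|N^i|\,|\Sigma'|/|\Sigma|$ as $\lambda\to0$. \qed

\end{document}
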